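\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\proba}{\mathbb P}
\newcommand{\eff}{{\rm eff}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The large-scale limit of the KPZ equation in dimension $d\ge3$:\\ a proof by Gaussian calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
We consider the Kardar-Parisi-Zhang equation
$$\partial_t h=\nu\Delta h+\lambda|\nabla h|^2+\sqrt D\,\eta,\qquad (t,x)\in\R_+\times\R^d,\quad d\ge3,$$
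with small $\lambda$ and a Gaussian noise $\eta$ smoothed in both space and time. Magnen and Unterberger used a renormalization group scheme to identify its rescaled $2N$-point functions with those of an Edwards-Wilkinson model with coefficients $\nu_\eff=\nu+O(\lambda^2)$, $D_\eff=D+O(\lambda^2)$. We give a short proof. A scalar renewal equation produces $\nu_\eff$, the Poincar\'e inequality bounds the random propagator by a heat kernel, and Gaussian integration by parts bounds every truncated function by finitely many trees.

Two points of the original statement have to be amended, and we prove that both amendments are necessary. The mean height relaxes to a constant at the exact rate $t^{1-d/2}$, so it is not $O(t^{-d/2})$. The coupling must be small depending on $N$: convergence holds for $N\le c\lambda^{-2}$ and fails for some $N\le C\lambda^{-2}$. Convergence in law holds under a single smallness condition.
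\end{quote}

\tableofcontents

\section{Introduction}

The KPZ equation \cite{KPZ} models the height $h(t,x)$ of a randomly growing interface. Without its nonlinear term it reduces to the {\em Edwards-Wilkinson} (EW) equation, which is invariant under $h\mapsto\eps^{-(d-2)/4}h(\eps^{-1}t,\eps^{-1/2}x)$. The same rescaling multiplies the coupling constant $\lambda$ by $\eps^{(d-2)/4}$. For $d\ge3$ and small $\lambda$ one therefore expects a Gaussian large-scale limit, in which the nonlinearity survives only through a change of the coefficients.

\medskip\noindent
Magnen and Unterberger \cite{MU} treated this problem for pointwise correlation functions and a noise regularized in space and time. They combined a multi-scale decomposition, two cluster expansions, a Mayer expansion and a large-field analysis. Probabilistic proofs of the EW limit came later, by Malliavin calculus \cite{DGRZ1}, by martingales \cite{CNN} and, on the lattice, by chaos expansions \cite{LZ}; the last two cover the whole $L^2$ region. These three proofs concern a noise which is {\em white in time}, so that the viscosity is not renormalized, and give convergence in law of {\em averages} of $h$. For a time-correlated noise, the Cole-Hopf transform of $h$ was studied in \cite{GRZ,Muk,DGRZ2} by means of a Markov chain on path space, and it is suggested in \cite{DGRZ1} that combining the two techniques should give another proof for $h$ itself. We know of no second proof in the setting of \cite{MU}. The one given here needs neither the expansions of \cite{MU} nor the Markov chain.

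\bigskip\noindent
{\bf The model.} {\em Let $d\ge3$ and $\nu,D>0$. As in \cite{MU}, $h$ is the Cole-Hopf solution of
\begin{equation}\label{kpz}
(\partial_t-\nu\Delta)h=\lambda|\nabla h|^2+\sqrt D\,(\eta-v),\qquad h|_{t=0}=h_0,
\end{equation}
where $h_0$ is smooth, bounded and integrable, and $v$ is a constant. The centered Gaussian field $\eta$ has covariance $R=\omega*\omega$, where $\omega$ is smooth, invariant under space rotations, supported in the ball $B(0,\frac12)\subset\R^{1+d}$, and $\int\omega=1$.}

\medskip\noindent
For $p=(t,x)$ we let $p^\eps=(\eps^{-1}t,\eps^{-1/2}x)$. The average over the noise is written $\la\,\cdot\,\ra$. The symbol $\la\,\cdot\,\ra_{0;\nu',D'}$ refers to the EW equation $(\partial_t-\nu'\Delta)h=\sqrt{D'}\,\xi$, with $\xi$ a space-time white noise and zero initial condition.

\begin{Theorem}[Main Theorem]\label{main}
There exist $\lambda_0=\lambda_0(d,\nu,D,\omega)>0$ and, for $0<\lambda\le\lambda_0$, coefficients
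$$\nu_\eff=\nu+O(\lambda^2),\qquad D_\eff=D+O(\lambda^2),\qquad v=O(\lambda),\qquad h_\infty=O(\lambda),$$
independent of $h_0$, such that the following holds for every $h_0$. All points below have positive time coordinate.
\begin{enumerate}
\item For every $p$ and all small $\eps$, $\la h(p^\eps)\ra-h_\infty$ lies between two positive multiples of $\eps^{\frac d2-1}$. Replacing $h_0$ by $0$ changes $\la h(p^\eps)\ra$ by $O(\eps^{d/2})$.
\item If $N\ge1$, $\lambda\le\lambda_0/\sqrt N$ and $p_1,\dots,p_{2N}$ are distinct, then
\begin{equation}\label{corr}
\Big\la\prod_{i=1}^{2N}\big(h(p_i^\eps)-\la h(p_i^\eps)\ra\big)\Big\ra\ \sim_{\eps\to0}\ \eps^{N(\frac d2-1)}\Big\la\prod_{i=1}^{2N}h(p_i)\Big\ra_{0;\nu_\eff,D_\eff}.
\end{equation}
\item For $\varphi$ bounded and compactly supported, $\eps^{-(d-2)/4}\int\varphi(p)\big(h(p^\eps)-\la h(p^\eps)\ra\big)dp$ converges in law to $\int\varphi h$ under $\la\,\cdot\,\ra_{0;\nu_\eff,D_\eff}$.
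\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{sharp}
There is $C=C(d,\nu,D,\omega)$ such that, for every $0<\lambda\le\lambda_0$, $h_0$ and $v$, one can find $N\le C\lambda^{-2}$ and distinct $p_1,\dots,p_{2N}$ for which the left-hand side of (\ref{corr}) is not $O(\eps^{N(\frac d2-1)})$.
\end{Theorem}

\noindent{\em Comparison with the original statement.} The Main Theorem of \cite{MU} asserts that $\la h(p^\eps)\ra=O(\eps^{d/2})$, and that (\ref{corr}) holds for all $N$, as soon as $\lambda$ is below a threshold depending on $h_0$. For $\lambda=0$ this is a direct Gaussian computation. For $\lambda>0$ {\em we do not prove that statement word for word, because it is false in two respects.}
\begin{itemize}
\item[(i)] By part 1, $\la h(p^\eps)\ra$ is not $O(\eps^{d/2})$, even after subtraction of a constant. Another choice of $v$ only adds a term linear in time. The order $\eps^{d/2}$ is correct for the contribution of $h_0$. The discrepancy is visible at first order in $\lambda$: for $h_0=0$ one has $\partial_t\la h\ra=\lambda\la|\nabla h|^2\ra-\sqrt D\,v$, and in the linear theory $\la|\nabla h|^2\ra$ approaches its limit like $t^{-d/2}$. Integration in time costs one power.
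\item[(ii)] By Theorem \ref{sharp}, no $\lambda>0$ serves all $N$ at once. If $N$ is chosen first, part 2 is exactly the assertion of \cite{MU}, with a threshold which is independent of $h_0$ and of the optimal order in $N$.
\end{itemize}
The rate of convergence in (\ref{corr}), discussed in \cite{MU} after the theorem, is not considered here.

\medskip\noindent
The {\em proof} has three steps. Let $Z$ be the propagator of the Cole-Hopf equation.

\smallskip\noindent(1) The average $\la Z\ra$ solves a renewal equation, which is scalar in Fourier variables. This gives $v$, $\nu_\eff$ and a Gaussian bound. The renewal structure comes from grouping time intervals into connected blocks, as in the lace expansion \cite{BS} and in work on the polaron \cite{MV,BP}.

\smallskip\noindent(2) The derivative of $Z$ with respect to the noise is a product of two $Z$'s. The Poincar\'e inequality thus gives a closed inequality for the $L^q$-norm of $Z$, and shows that $Z$ hardly feels the noise away from its two ends. It follows that $Z$ factorizes. For noise independent in time this is the local limit theorem of Sinai and Vargas \cite{Sin,Var}. In that setting Junk and Lacoin \cite{Jun,JL2} also proceed by averaging out a time slice, and \cite{JL2} uses an induction over doubling times. The stationary field $W$ appearing in the factorization was constructed in \cite{DGRZ2}. Negative moments, usually obtained by concentration \cite{CH}, are taken from Ehrhard's inequality, following \cite{PV} (see also \cite[\S2.3]{BNU}).

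\smallskip\noindent(3) The Gaussian covariance identity gives the two-point function. Its iteration, the cumulant formula of \cite{NP,NN}, bounds the truncated $n$-point function by trees, each of order $\eps^{(n-1)(\frac d2-1)}$. The deduction of part 3 is a form of the second-order Poincar\'e argument \cite{Cha}, used for KPZ in \cite{DGRZ1}.

\smallskip\noindent
The mechanism behind Theorem \ref{sharp} is the power-law upper tail of partition functions in weak disorder, known for lattice polymers \cite{JL1}. None of these results is used as an input. Besides textbook facts we rely only on three classical properties of Gaussian measures, stated in the Appendix.

\medskip\noindent
The article is organized as follows. Section 2 sets up the Cole-Hopf transform. Steps (1), (2) and (3) occupy sections 3, 4 and 5. Section 6, which is not needed for the Main Theorem, proves Theorem \ref{sharp}. The Appendix contains the Gaussian tools.

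\bigskip\noindent{\em Notations.}
\begin{enumerate}
\item The letters $p=(t,x)$, $z=(s,y)$, $u$, $\zeta$ denote space-time points, and $\|X\|_q=\la|X|^q\ra^{1/q}$. Truncated functions (joint cumulants) are written $\la X_1;\dots;X_n\ra_c$.
\item $G_\mu(t,x)=(4\pi\mu t)^{-d/2}e^{-|x|^2/4\mu t}\,{\bf 1}_{t>0}$, $G_\eff=G_{\nu_\eff}$ and $G=G_{4d\nu}$. Note that $G_\mu(p^\eps)=\eps^{d/2}G_\mu(p)$.
\item Constants $C,c>0$, and those implicit in $O(\lambda^k)$ or $O(g^k)$, depend only on $d,\nu,D,\omega$. Constants implicit in $\lesssim$ and $\gtrsim$ may also depend on $\lambda$, $h_0$, the order of the moments, and the macroscopic points or test functions. We decrease $\lambda_0$ finitely many times without saying so.
\end{enumerate}

\section{Cole-Hopf transform and random propagator}

Since $\omega*\omega$ is a covariance, $\hat\omega$ is real. Hence $\omega$ is even, and by isotropy it is even in $t$ and $x$ separately. We may therefore take $\eta=\omega*\xi$, with $\xi$ a white noise on $\R^{1+d}$, and the noise is invariant under time reversal. Put
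$$g=\lambda\sqrt D/\nu,\qquad a=gv,\qquad m=g^2\|R\|_\infty .$$
The function $w=e^{\lambda h/\nu}$ solves $(\partial_t-\nu\Delta)w=(g\eta-a)w$. Let ${\bf P}_{z,p}$ be the measure of the Brownian bridge from $z$ to $p$, with generator $\nu\Delta$ and total mass $G_\nu(p-z)$. By the Feynman-Kac formula, the {\em random propagator} is
\begin{equation}\label{FK}
Z(p,z)=e^{-a(t-s)}\int{\bf P}_{z,p}(d\gamma)\,e^{\xi(\phi_\gamma)},\qquad
\phi_\gamma(\zeta)=g\int_s^t\omega\big((\sigma,\gamma_\sigma)-\zeta\big)\,d\sigma
\end{equation}
for $t>s$; we set $Z=0$ otherwise. The solution $w$, and the flat solution $f_s$ started at time $s$, are
$$w(p)=\int Z(p,(0,y))\,e^{\lambda h_0(y)/\nu}dy,\qquad f_s(p)=\int Z(p,(s,y))\,dy .$$
By H\"older's inequality, $\log Z$, $\log w$ and $\log f_s$ are convex functions of the noise. Furthermore
\begin{equation}\label{U}
\tfrac12\|\phi_\gamma\|_{L^2}^2=\iint_{s<\sigma<\sigma'<t}U(\sigma,\sigma')\,d\sigma d\sigma',\qquad
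U(\sigma,\sigma')=g^2R(\sigma'-\sigma,\gamma_{\sigma'}-\gamma_\sigma),
\end{equation}
and $|U(\sigma,\sigma')|\le m\,{\bf 1}_{\sigma'-\sigma<1}$.

\begin{Lemma}\label{basic}
For every integer $q\ge1$,
\begin{align}
\|Z(p,z)\|_q&\le e^{(qm+|a|)(t-s)}\,G_\nu(p-z),\label{short}\\
\|Z(p,u)Z(u,z)\|_q&\le e^{qm}\,\|Z(p,u)\|_q\,\|Z(u,z)\|_q.\label{quasi}
\end{align}
\end{Lemma}

\Proof The first bound follows from $\|e^{\xi(\phi)}\|_q=e^{q\|\phi\|^2/2}$. For the second, write $\la Z(p,u)^qZ(u,z)^q\ra$ as an integral of $\exp\frac12\|\sum_i\phi_{\gamma_i}+\sum_j\phi_{\gamma'_j}\|^2$ over $q$ paths $\gamma_i$ from $u$ to $p$ and $q$ paths $\gamma'_j$ from $z$ to $u$. The two families live on adjacent time intervals, so each of the $q^2$ scalar products $(\phi_{\gamma_i},\phi_{\gamma'_j})$ is at most $m$. Without these terms the integral factorizes. \eop

Let $\cD_\zeta$ be the Malliavin derivative with respect to $\xi(\zeta)$. By (\ref{FK}), (\ref{U}) and Jensen's inequality, $Z$ and $w$ have finite moments of all positive and negative orders at any given points, and they and their logarithms are Malliavin smooth. Each derivative brings down a factor $\phi_\gamma(\zeta)$, so the Markov property gives
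\begin{equation}\label{DZ}
\cD_\zeta Z(p,z)=g\int\omega(u-\zeta)\,Z(p,u)Z(u,z)\,du .
\end{equation}
Let $Q(p,u)=Z(p,u)w(u)/w(p)$ if $u$ has positive time, and $Q(p,u)=0$ otherwise. Iterating (\ref{DZ}) yields
\begin{equation}\label{Dw}
\frac{\cD_{\zeta_1}\cdots\cD_{\zeta_k}w(p)}{w(p)}
=g^k\sum\int Q(p,u_{i_1})Q(u_{i_1},u_{i_2})\cdots Q(u_{i_{k-1}},u_{i_k})\prod_{i=1}^k\omega(u_i-\zeta_i)\,du_i,
\end{equation}
where the sum runs over the orderings $(i_1,\dots,i_k)$ of $\{1,\dots,k\}$.

\section{Renormalization}

\subsection{The averaged propagator}

Let $K(p)=\la Z(p,0)\ra$.

\begin{Lemma}\label{annealed}
There exist $a=O(g^2)$, $\nu_\eff=\nu+O(g^2)$ and $\chi=1+O(g^2)$ such that
\begin{itemize}
\item[(i)] $\big|\int K(t,x)\,dx-\chi\big|\le Cg^2e^{-t}$ for $t>0$;
\item[(ii)] $\sup_x|K(t,x)-\chi G_\eff(t,x)|=o(t^{-d/2})$ as $t\to\infty$;
\item[(iii)] $K\le CG$.
\end{itemize}
\end{Lemma}

This fixes the velocity $v=a/g=O(\lambda)$ for the rest of the article.

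\medskip\Proof {\bf A. (renewal equation)} By (\ref{U}), $K_0=e^{at}K$ equals $\int{\bf P}_{0,p}(d\gamma)\exp\iint U$ and does not depend on $a$. Expanding the exponential gives an integral over finite sets of {\em arcs} $[\sigma,\sigma']$ of length $<1$, each with weight $U(\sigma,\sigma')$. Group the arcs into {\em blocks} according to the connected components of their union. The weight of a block depends only on the increments of $\gamma$ on the interval that it covers.

Let $\Pi(d\tau,dx)$ be the weight of all blocks covering exactly $[0,\tau]$, averaged over Brownian paths and restricted to $\gamma_\tau-\gamma_0\in dx$. Cutting at the two ends of the first block gives the space-time convolution equation
\begin{equation}\label{ren}
K_0=G_\nu+G_\nu*\Pi*K_0 .
\end{equation}
A block of $j$ arcs starting at $0$ is determined by the $j$ lengths and the $j-1$ gaps between consecutive left endpoints. All these numbers lie in $(0,1)$. Such blocks therefore fill a volume $\le1$ and have duration $\le j$. Hence
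\begin{equation}\label{Pi}
|\Pi|(d\tau,dx)\le\pi(d\tau)\,G_\nu(\tau,x)\,dx,\qquad
\int e^{(8\nu+2)\tau}\pi(d\tau)\le\sum_{j\ge1}\big(me^{8\nu+2}\big)^j\le Cg^2
\end{equation}
for some positive measure $\pi$.

\medskip\noindent{\bf B. (low momenta)} Denote by a hat the integral in $x$ against $e^{ik\cdot x}$, and let $k\in\mathbb C^d$, $|k|\le2$, $k^2=k\cdot k$. By (\ref{Pi}), the map $\alpha\mapsto\int e^{(\nu k^2-\alpha)\tau}\hat\Pi(d\tau,k)$ is a contraction of the unit disk. Its fixed point $\alpha(k)=O(g^2)$ is analytic in $k$. For real $k$ it is real and depends only on $|k|$, by isotropy. Put $E(k)=\alpha(k)-\nu k^2$ and $a=\alpha(0)$. Cauchy's estimates give
\begin{equation}\label{E}
E(k)=a-\nu_\eff k^2+O(g^2)|k|^4\quad(|k|\le1),\qquad\nu_\eff=\nu+O(g^2),
\end{equation}
which defines $\nu_\eff$.

The measure $b(d\tau)=e^{-E(k)\tau}\hat\Pi(d\tau,k)$ has total mass $\alpha(k)$. By (\ref{ren}), $J(t)=e^{-E(k)t}\hat K_0(t,k)$ solves $J'=-\alpha J+b*J$ with $J(0)=1$. Integrating once,
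$$J+\bar b*J=1,\qquad\hbox{where}\quad\bar b(\tau)=b((\tau,\infty)),\qquad\int_0^\infty e^\tau|\bar b(\tau)|\,d\tau\le Cg^2 .$$
Thus $J(t)=1+\sum_{j\ge1}\int_0^t(-\bar b)^{*j}$. With the continuous function $\chi(k)=(1+\int_0^\infty\bar b)^{-1}=1+O(g^2)$ we get
\begin{equation}\label{low}
\hat K(t,k)=e^{(E(k)-a)t}\big(\chi(k)+O(g^2)e^{-t}\big).
\end{equation}
At $k=0$ this is (i), with $\chi=\chi(0)$.

\medskip\noindent{\bf C. (high momenta)} Let $k$ be real, $|k|\ge1$. By (\ref{ren}) and (\ref{Pi}), $M(t)=\sup_{t'\le t}e^{\nu t'}|\hat K_0(t',k)|$ satisfies $M(t)\le1+Cg^2\int_0^tM$. Hence $|\hat K(t,k)|\le e^{(Cg^2-\nu)t}$.

Next let $t\ge1$, and write $\gamma_\sigma=\gamma^0_\sigma+\sigma x/t$ with $\gamma^0$ a bridge from $0$ to $0$. Since $R$ is smooth, the $x$-derivatives of $\iint U$ of any fixed positive order are bounded uniformly in $t,x,\gamma^0$. So $\|\nabla^{2d+2}K(t,\cdot)\|_{L^1}\le Ce^{Cg^2t}$, and $|\hat K(t,k)|\le Ce^{Cg^2t}|k|^{-2d-2}$. The geometric mean of the two bounds gives
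$$|\hat K(t,k)|\le Ce^{-\nu t/4}|k|^{-d-1}\qquad(|k|\ge1,\ t\ge1).$$
By (\ref{E}) and (\ref{low}), $|\hat K(t,k)|\le Ce^{-\nu k^2t/2}$ for real $|k|\le1$, and $\hat K(t,k/\sqrt t)\to\chi e^{-\nu_\eff k^2}$ for every $k$. Fourier inversion and dominated convergence give (ii). They also give $K\le Ct^{-d/2}$ for $t\ge1$; for $t\le1$ this bound follows from (\ref{short}).

\medskip\noindent{\bf D. (Gaussian bound)} For all $\theta\in\R^d$ we have $\int e^{\theta\cdot x}K(t,x)dx\le Ce^{2\nu|\theta|^2t}$, by (\ref{low}) if $|\theta|\le1$ and by (\ref{short}) otherwise. Chernoff's bound in each coordinate gives $\int_{|y|\ge\rho}K(t,y)dy\le Ce^{-\rho^2/8d\nu t}$. By the semigroup property of $Z$ and (\ref{quasi}) with $q=1$,
$$K(t,x)\le e^m\int K(\tfrac t2,x-y)K(\tfrac t2,y)\,dy\le Ct^{-d/2}\int_{|y|\ge|x|/2}K(\tfrac t2,y)\,dy\le CG(t,x).$$
\eop

\subsection{Keeping the noise near the endpoints}

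For $r\ge1$, let $\cF_r(p)$ be the $\sigma$-field generated by $\xi$ at times $>t-r+\frac12$, and $\cF^*_r(z)$ the one generated by $\xi$ at times $<s+r-\frac12$. A star always denotes the time-reversed object.

\begin{Lemma}\label{ends}
There is a positive stationary field $W_r$ such that, with $T=t-s>r$,
\begin{itemize}
\item[(i)] $\big|\la f_s(p)\,|\,\cF_r(p)\ra/W_r(p)-1\big|\le Ce^{-(T-r)}$ almost surely;
\item[(ii)] for fixed $r$ and $T\to\infty$, uniformly in $x,y$,
$$\big\|\la Z(p,z)\,|\,\cF_r(p)\vee\cF_r^*(z)\ra-\chi^{-1}W_r(p)\,G_\eff(p-z)\,W^*_r(z)\big\|_2=o(T^{-d/2}).$$
\end{itemize}
\end{Lemma}

\Proof (i) Let $\phi^+$ be the restriction of $\phi_\gamma$ to times $>t-r+\frac12$. It depends only on $\gamma|_{[t-r,t]}$, and
$$\la e^{\xi(\phi_\gamma)}\,|\,\cF_r(p)\ra=F(\gamma)\,e^{\iint U},\qquad F=e^{\xi(\phi^+)-\|\phi^+\|^2/2}>0,\qquad\|F\|_2\le e^{mr}.$$
Expand as before, but only in the arcs not contained in $[t-r,t]$. The {\em end block} consists of $[t-r,t]$ and of the arcs connected to it. If it covers $[t-\tau,t]$, its weight is the product of $e^{-a\tau}F$, of the unexpanded exponential, and of the weights of its arcs. Average over the Brownian motion run backwards from $p$. The end blocks with $j$ arcs then define a random measure $\Lambda_j(du)$ in the variable $u=(\tau,x-\gamma_{t-\tau})$.

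The measure $\Lambda_0$ is positive; call its mass $\mu$. Then $\|\mu\|_2<\infty$. If the $j$ arcs are ordered by decreasing right endpoints, the first endpoint lies in $(t-r,t-r+1)$ and the gaps are $<1$, so the arcs again fill a volume $\le1$. Thus $\Lambda_j$ is carried by $\{\tau\le r+j\}$ and has total variation at most $(me^{|a|})^j\mu$. Set $\Lambda=\sum_j\Lambda_j$ and
$$W_r(p)=\chi\int\Lambda(du)=(1+O(g^2))\,\mu .$$
The arcs below the end block are unconstrained, so $\la f_s(p)|\cF_r(p)\ra=\int\Lambda(du)\,\hat K(T-\tau,0)$, with $\hat K=0$ at nonpositive times. By Lemma \ref{annealed}(i), $|\hat K(T-\tau,0)-\chi|\le Ce^{\tau-T}$ for all $\tau$. Since $\int e^{\tau-r}|\Lambda|(du)\le2\mu$, (i) follows.

\medskip\noindent(ii) There is now an end block at each end. Consider the terms in which the two end blocks together contain more than $T/2-2r$ arcs. They include all terms in which the two blocks merge, for which the same volume bound holds. For each path their sum is at most $FF^*e^{(m+|a|)T}\sum_{j>T/2-2r}(j+2)m^j$, so their contribution is exponentially small in $L^2$. The other terms add up to
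$$\sum_{j+j'\le T/2-2r}\ \iint\Lambda_j(du)\,K(p-z-u-u')\,\Lambda^*_{j'}(du').$$
The time argument of $K$ is at least $T/2$. By Lemma \ref{annealed}, the deterministic quantity
$$T^{d/2}\sup_{x,y}\big|K(p-z-u-u')-\chi G_\eff(p-z)\big|$$
is therefore bounded, and tends to $0$ for fixed $u,u'$. The families $(\Lambda_j)$ and $(\Lambda_j^*)$ are independent, and their laws do not depend on $p,z$. Dominated convergence concludes the proof. \eop

\section{Estimates for the random propagator}

\subsection{Power-counting}

For a set of times $I$, let $\delta_IX$ be $X$ minus its average over the noise $\xi$ in $I\times\R^d$. Let $\varrho(\sigma)=(1+|\sigma|)^{-d/2}$. {\em This function is integrable because $d\ge3$.}

\begin{Proposition}\label{moments}
There is $c_1>0$ such that, for all integers $q\ge2$ with $g^2q\le c_1$,
\begin{align}
\|Z(p,z)\|_q&\le C\,G(p-z),\label{ZG}\\
\|\delta_IZ(p,z)\|_q^2&\le Cg^2q\ G(p-z)^2\int_I\big(\varrho(t-\sigma)+\varrho(\sigma-s)\big)\,d\sigma,\label{dZ}\\
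\|\delta_If_s(p)\|_q^2&\le Cg^2q\int_{I\cap(s-1,\infty)}\varrho(t-\sigma)\,d\sigma.\label{df}
\end{align}
\end{Proposition}

We call such $q$ {\em admissible}, and choose $\lambda_0$ so that $18N$ is admissible whenever $\lambda\le\lambda_0/\sqrt N$. In particular $18$ is always admissible.

\medskip\Proof We may assume $qm\le1$. Let $A(T)=\sup_{0<t-s\le T}\|Z(p,z)\|_q/G(p-z)$.

At each time $\sigma\in(s,t)$, the function $\beta(u)=G(p-u)G(u-z)/G(p-z)$ is the density of a Brownian bridge. It has space integral $1$ and is bounded by $C\min(t-\sigma,\sigma-s)^{-d/2}$. Hence, at any time $\sigma$, the function $|\omega|*\beta$ has space integral $\le C$ and is bounded by $C(\varrho(t-\sigma)+\varrho(\sigma-s))$. The space integral of its square obeys the latter bound too. By (\ref{DZ}) and (\ref{quasi}), for $t-s\le T$,
$$\|\cD_\zeta Z(p,z)\|_q\le e\,g\,A(T)^2\,G(p-z)\,(|\omega|*\beta)(\zeta).$$
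The Poincar\'e inequality (\ref{poincare}) now gives (\ref{dZ}) with an extra factor $A(T)^4$.

Taking $I=\R$ and using Lemma \ref{annealed}(iii), we obtain the first of the inequalities
$$A(T)\le C_0+Cg\sqrt q\,A(T)^2,\qquad A(2T)\le eA(T)^2,\qquad A(1)\le C_0 .$$
The second follows from the semigroup property and (\ref{quasi}). The third follows from (\ref{short}) if $C_0$ is large enough. Suppose that $A(T)\le2C_0$. Then $A(2T)\le4eC_0^2$, and the first inequality improves this to $A(2T)\le C_0+C\sqrt{c_1}\,(4eC_0^2)^2\le2C_0$ if $c_1$ is small. By induction $A\le2C_0$, which proves (\ref{ZG}) and (\ref{dZ}).

Finally, integrating (\ref{DZ}) over $y$ gives $\|\cD_\zeta f_s(p)\|_q\le Cg\,(|\omega|*\beta)(\zeta)$, where $\beta(u)$ is now $G(p-u)$ restricted to times $>s$. The same computation proves (\ref{df}). \eop

By (\ref{df}) and Lemma \ref{annealed}(i), $\|f_s(p)-1\|_q\le Cg\sqrt q$. In particular $\proba[|\log f_s(p)|\ge1]\le\frac14$, and Lemma \ref{convex} gives $\proba[\log f_s(p)\le-\theta]\le e^{-\theta^2/8}$ for $\theta\ge1$. So all negative moments of $f_s(p)$ are uniformly bounded. Since $|\log(w/f_0)|\le\lambda\|h_0\|_\infty/\nu$ and $e^{\lambda h_0/\nu}-1\in L^1$, we obtain for admissible $q$ and every $k<\infty$, uniformly in $p$,
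\begin{equation}\label{w}
\|w(p)\|_q+\|1/w(p)\|_k+\|\log w(p)\|_k\lesssim1,\qquad\|w(p)-f_0(p)\|_q\lesssim t^{-d/2}.
\end{equation}
H\"older's inequality then yields the {\em power-counting estimate}
\begin{equation}\label{QG}
\|Q(p,u)\|_{q/3}\lesssim G(p-u)\qquad(q\ge3\hbox{ admissible}).
\end{equation}

\subsection{Factorization}

\begin{Proposition}\label{llt}
For admissible $q$, the limit $W(p)=\lim_{s\to-\infty}f_s(p)$ exists in $L^q$. The field $W$ is stationary, has all negative moments, and satisfies
\begin{equation}\label{W}
\la W\ra=\chi,\qquad\|W-1\|_4\le Cg,\qquad\la W(p)|\cF_r(p)\ra=W_r(p),\qquad\|W-W_r\|_q^2\lesssim r^{1-d/2}.
\end{equation}
As $t-s\to\infty$, uniformly in $x,y$,
\begin{equation}\label{fact}
\big\|Z(p,z)-\chi^{-1}W(p)\,G_\eff(p-z)\,W^*(z)\big\|_2=o\big((t-s)^{-d/2}\big).
\end{equation}
\end{Proposition}

\Proof By (\ref{df}), $\|f_s(p)-\la f_s(p)|\cF_r(p)\ra\|_q^2\lesssim r^{1-d/2}$ uniformly in $s$. By Lemma \ref{ends}(i), the conditional expectation tends to $W_r(p)$ in $L^q$. Since $r$ is arbitrary, $f_s(p)$ is Cauchy, and the properties of $W$ follow by passing to the limit.

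By (\ref{dZ}), replacing $Z$ by the conditional expectation of Lemma \ref{ends}(ii) costs $\lesssim r^{(2-d)/4}(t-s)^{-d/2}$ in $L^2$. By (\ref{W}) with $q=4$, replacing $W,W^*$ by $W_r,W_r^*$ in (\ref{fact}) costs the same. Let $t-s\to\infty$, then $r\to\infty$. \eop

By stationarity and (\ref{w}), we also have $\sup_x\|w(p)-W(p)\|_q\to0$ as $t\to\infty$.

\section{Proof of the Main Theorem}

\subsection{The 1-point function}

By (\ref{w}), $\la|\log w(p)-\log f_0(p)|\ra\lesssim t^{-d/2}$. This is the second claim of part 1. Put $h_\infty=\frac\nu\lambda\la\log W\ra$. It remains to show that, for large $t$,
\begin{equation}\label{one}
t^{1-d/2}\lesssim\la\log f_0(p)\ra-\la\log W\ra\lesssim t^{1-d/2}.
\end{equation}

Let $X>0$ and let $M$ be a conditional expectation of $X$. Then $\la\log M-\log X\ra=\la\kappa-1-\log\kappa\ra$ with $\kappa=X/M$. The inequalities $\frac{(\kappa-1)^2}{2(1+\kappa)}\le\kappa-1-\log\kappa\le\frac{(\kappa-1)^2}\kappa$ and Cauchy-Schwarz give
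\begin{equation}\label{gap}
\frac{\|X-M\|_1^2}{2\la M(M+X)\ra}\ \le\ \la\log M-\log X\ra\ \le\ \|X-M\|_4^2\,\|(XM)^{-1}\|_2 .
\end{equation}
The choice $X=W$, $M=\chi$ shows that $\la\log W\ra=O(g^2)$, so $h_\infty=O(\lambda)$.

\medskip\noindent{\bf A. (upper bound)} Take $r=t-\sqrt t$, $X=f_0(p)$ and $M=\la X|\cF_r(p)\ra$. Then $\|X-M\|_4^2\lesssim t^{(1-d)/2}$ by (\ref{df}), and $|\log M-\log W_r(p)|\le Ce^{-\sqrt t}$ by Lemma \ref{ends}(i). Conditioning does not increase negative moments. Therefore
$$\la\log f_0(p)\ra-\la\log W\ra=\la\log W_r-\log W\ra+o(t^{1-d/2}).$$
The upper bound in (\ref{one}) follows from (\ref{W}) and from (\ref{gap}) with $X=W$, $M=W_r$.

\medskip\noindent{\bf B. (lower bound)} Let $Y=W(p)-W_r(p)$. By (\ref{gap}) we need $\|Y\|_1\gtrsim t^{(2-d)/4}$. Since $\|Y\|_1\ge\|Y\|_2^3/\|Y\|_4^2$ and $\|Y\|_4\lesssim t^{(2-d)/4}$, it is enough to prove this for $\|Y\|_2$.

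Let $B=(-2t,-t)\times B(x,\sqrt t)$ and $\Xi=\int_B\eta$. This Gaussian variable is independent of $\cF_r(p)$, and $\|\Xi\|_2^2\le C|B|$. Integrating by parts in $\la f_s(p)\,\Xi\ra$ and letting $s\to-\infty$, we get
$$\la Y\,\Xi\ra=\la W(p)\,\Xi\ra=g\int(R*{\bf 1}_B)(u)\,\la Z(p,u)W(u)\ra\,du .$$
The bounded function $R*{\bf 1}_B$ equals ${\bf 1}_B$ outside a boundary layer of volume $o(|B|)$, and on that layer $\la Z(p,u)W(u)\ra\le Ct^{-d/2}$. On $B$ we have $\la Z(p,u)W(u)\ra\ge ct^{-d/2}$ for large $t$, by (\ref{fact}) and because $\la W(p)W^*(u)W(u)\ra=1+O(g)$. Hence $\|Y\|_2\gtrsim|B|^{1/2}t^{-d/2}\gtrsim t^{(2-d)/4}$. Part 1 is proved.

\subsection{The truncated 2-point function}\label{two}

Let $p\ne p'$. The covariance identity (\ref{cov}), formula (\ref{Dw}) with $k=1$ and a change of variables give
\begin{equation}\label{2pt}
\eps^{1-d/2}\la h(p^\eps);h(p'^\eps)\ra_c=D\int dz\,R(z)\int_{\R_+\times\R^d}du\ \eps^{-d}\big\la\cS Q(p^\eps,u^\eps)\cdot Q(p'^\eps,u^\eps+z)\big\ra .
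\end{equation}
Let $\Psi=\chi^{-1}WW^*$. For fixed $z$ and almost every $u\in\R_+\times\R^d$,
$$\eps^{-d/2}Q(p^\eps,u^\eps+z)-G_\eff(p-u)\,\Psi(u^\eps+z)\longrightarrow0\quad\hbox{in }L^2 .$$
Indeed, if $u$ is later than $p$, both terms vanish for small $\eps$. If $u$ is earlier, insert (\ref{fact}) into the definition of $Q$ and replace both factors $w$ by $W$. The factor $W(p^\eps)$ cancels. This gives convergence in probability, and both terms are bounded in $L^4$.

The operator $\cS$ is an $L^2$-contraction commuting with translations. The integrand of (\ref{2pt}) thus tends to $R(z)\,G_\eff(p-u)G_\eff(p'-u)\,\la\cS\Psi(0)\cdot\Psi(z)\ra$. By (\ref{QG}) it is bounded by a constant times $|R(z)|\,G(p-u)\,G(p'-z^{1/\eps}-u)$. These majorants converge almost everywhere. Their integrals converge to the integral of their limit, because
$$\int_{\R_+\times\R^d}G(p-u)G(p'-u)\,du=\int_0^{t\wedge t'}G(t+t'-2\sigma,x-x')\,d\sigma$$
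is finite and continuous for $p\ne p'$. Dominated convergence with varying majorants gives
\begin{equation}\label{2lim}
\eps^{1-d/2}\la h(p^\eps);h(p'^\eps)\ra_c\to D_\eff\int_{\R_+\times\R^d}G_\eff(p-u)G_\eff(p'-u)\,du=\la h(p)h(p')\ra_{0;\nu_\eff,D_\eff},
\end{equation}
where the {\em effective noise strength} is
\begin{equation}
D_\eff=D\int R(z)\,\la\cS\Psi(0)\cdot\Psi(z)\ra\,dz .
\end{equation}
By (\ref{W}), $\la\Psi\ra=1+O(g^2)$ and $\Var\,\Psi=O(g^2)$. As $\cS$ preserves constants and means, and $\int R=1$, we get $D_\eff=D+O(\lambda^2)$. None of the four coefficients involves $h_0$.

\subsection{Truncated functions of higher order}\label{higher}

\begin{Proposition}\label{cum}
Let $n\ge2$, with $6(n-1)$ admissible, and let $p_1,\dots,p_n$ be distinct. Then, as $\eps\to0$,
$$\big|\la h(p_1^\eps);\dots;h(p_n^\eps)\ra_c\big|\lesssim\eps^{(n-1)(\frac d2-1)} .$$
\end{Proposition}

\Proof {\bf A. (reduction to tree integrals)} Apply Lemma \ref{tree} to $X_i=\log w(p_i^\eps)$. A $k$-th derivative of $\log w$ is a linear combination of products of expressions (\ref{Dw}), each product containing $k$ factors $Q$ in all. We need its norm in $L^{2(n-1)/k}$. By H\"older's inequality and (\ref{QG}), each $Q$ may then be replaced by $G$.

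Thus every edge $e=\{i,j\}$ of the tree in (\ref{treebound}) carries two points $u_{e,i},u_{e,j}$. Integration over $\zeta_e$ links them by the kernel $\bar R=|\omega|*|\omega|$. For each $i$, the points $u_{e,i}$ are attached to $p_i^\eps$ by disjoint chains of $G$'s. The resulting graph is again a {\em tree}. It has $n$ fixed vertices, $2(n-1)$ integrated vertices, $2(n-1)$ edges $G$ and $n-1$ edges $\bar R$.

Substitute $u\to u^\eps$ at each integrated vertex. Write $\bar R(u^\eps)=\eps^{1+d/2}\bar R_\eps(u)$, so that $\bar R_\eps$ has fixed $L^1$-norm and support in $B(0,\sqrt\eps)$. The powers of $\eps$ combine to
$$\big(\eps^{-2(1+d/2)}\cdot\eps^{d}\cdot\eps^{1+d/2}\big)^{n-1}=\eps^{(n-1)(\frac d2-1)} .$$
What is left is a tree integral $I_\eps(p_1,\dots,p_n)$ with edges $G$ and $\bar R_\eps$. All times lie in $[0,\max t_i]$, so we may restrict $G$ to this time interval, where it is integrable.

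\medskip\noindent{\bf B. (the tree integral is bounded)} Let $\rho=\min_{i\ne j}|p_i-p_j|/3n$ and $\sqrt\eps<\rho$. Split each $G$ into a {\em short} part, supported in $B(0,\rho)$, and a {\em long} part, which is bounded. Both are integrable. In a nonzero term, the path between any two fixed vertices contains a long edge. We may therefore remove long edges, one at a time, until each component contains exactly one $p_i$. Bound the removed edges by their supremum. Then integrate each component from its leaves towards $p_i$; each edge contributes its $L^1$-norm. Hence $I_\eps\lesssim1$. \eop

\noindent{\bf Proof of part 2.} The left-hand side of (\ref{corr}) is a sum, over the partitions of $\{1,\dots,2N\}$ without singletons, of products of truncated functions. By Proposition \ref{cum}, a partition into $\ell$ classes contributes $O(\eps^{(2N-\ell)(\frac d2-1)})$. Only the pairings, for which $\ell=N$, contribute at leading order. By (\ref{2lim}) and Wick's formula they give the right-hand side of (\ref{corr}), which is positive. \eop

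\noindent{\bf Proof of part 3.} Call $F$ the variable in question. Integrate (\ref{2pt}) against $\varphi(p)\varphi(p')$. The integrals of the majorants still converge, by continuity of translations in $L^1$. So $\Var\,F$ tends to the EW variance.

Next, $\Var\,\Gamma(F,F)=\la\Gamma(\Gamma(F,F),\Gamma(F,F))\ra$ is bounded by Lemma \ref{tree} and step {\bf A} with $n=4$. The integral of $I_\eps$ against $\prod|\varphi(p_i)|$ is bounded: replace all factors $|\varphi|$ but one by their supremum, and integrate from the leaves. Hence $\Var\,\Gamma(F,F)\lesssim\eps^{2-d}\eps^{3(\frac d2-1)}\to0$. By (\ref{cov}), $\psi(\theta)=\la e^{i\theta F}\ra$ satisfies
$$\psi'(\theta)=-\theta\la\Gamma(F,F)e^{i\theta F}\ra=-\theta\,\Var(F)\,\psi(\theta)+o(1)$$
locally uniformly in $\theta$. The claim follows by integrating this equation. \eop

\section{Upper large deviations and the restriction on $N$}

We prove Theorem \ref{sharp}. Centered correlations do not depend on $v$, so we keep the value fixed above. Let $\vartheta=\eps^{(d-2)/4}$, $L=\log(1/\eps)$ and
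$$Y(p)=\vartheta^{-1}\big(\log w(p^\eps)-\la\log w(p^\eps)\ra\big).$$
Assume that all correlations of $Y$ of even order $\le2N$ at distinct points stay bounded as $\eps\to0$. We must show that $N\le C\lambda^{-2}$. The idea is that a large fluctuation of the noise in one thin tube raises all the heights at once, and its probability is a power of $\eps$ that does not depend on $N$.

\medskip\noindent{\bf A. (averaging)} Consider the open set of $2N$-tuples of distinct points of $(1,2)\times B(0,1)$. For $j\ge1$, take the subset on which $|\la\prod_{i\in S}Y(p_i)\ra|\le j$ for all $\eps\le1/j$ and all $S$ of even cardinality. These subsets cover the open set. They are relatively closed, since $w$ is continuous and (\ref{w}) gives uniform integrability. By Baire's theorem, one of them contains a product of balls $B_1\times\dots\times B_{2N}$. Let $Y_i$ be the average of $Y$ over $B_i$. Then
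\begin{equation}\label{even}
\Big|\Big\la\prod_{i\in S}Y_i\Big\ra\Big|\lesssim1\qquad(|S|\hbox{ even}).
\end{equation}
We estimate in two ways the probability of the event ${\cal E}=\{Y_i\ge1/\vartheta\hbox{ for all }i\}$.

\medskip\noindent{\bf B. (upper bound)} Each $Y_i$ is convex and centered, and has bounded variance by the proof of part 3. Lemma \ref{convex} thus gives it a Gaussian lower tail, uniformly in $\eps$. Also $\la e^{\vartheta Y_i}\ra\lesssim1$, by Jensen's inequality and (\ref{w}). So, outside an event of probability smaller than every power of $\eps$, we have $-L\le Y_i\le L^2/\vartheta$ for all $i$. When these inequalities hold, the product
$$P=\prod_{j=1}^N\big(Y_{2j-1}Y_{2j}+L^3/\vartheta\big)$$
is nonnegative, and it is at least $\vartheta^{-2N}$ on $\cal E$. The exceptional event is negligible because $\|P\|_2\lesssim\vartheta^{-2N}$. By (\ref{even}), $\la P\ra\lesssim(L^3/\vartheta)^N$. Hence
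\begin{equation}\label{up}
\proba[{\cal E}]\lesssim L^{3N}\eps^{N(d-2)/4}.
\end{equation}

\noindent{\bf C. (lower bound)} Shift $\xi$ by $\psi=(H/g)\,{\bf 1}_{[-1,L+1]\times B(0,2)}$, with $H>0$ to be chosen, and call $\tilde w$ the new solution. The added potential $g\,\omega*\psi$ equals $H$ on $[0,L]\times B(0,1)$, is bounded by $CH$, and vanishes after time $L+2$. Let $V(y)$ be the contribution to $f_0(L,y)$ of the paths staying in $B(0,1)$. Then
$$\tilde w(p^\eps)\gtrsim e^{HL-CH}\int_{|y|<1/2}Z(p^\eps,(L,y))\,V(y)\,dy .$$
These paths have Wiener measure $\ge e^{-CL}$. By Jensen's inequality, $\log V(y)$ is at least $-CL$ plus a centered Gaussian variable of variance $\le2mL$.

For small $\eps$, the factor $Z=Z(p^\eps,(L,y))$ has mean $\ge c\eps^{d/2}$ by Lemma \ref{annealed}(ii), and standard deviation $\le Cg\eps^{d/2}$ by (\ref{dZ}). Lemma \ref{convex} therefore applies to $\log(Z/\la Z\ra)$ with $b=1$, and the negative part of $\log Z+\frac d2L$ has bounded mean. Jensen's inequality in $y$ now gives, uniformly for $p\in(1,2)\times B(0,1)$,
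$$\log\tilde w(p^\eps)\ge(H-C_2)L-\Xi(p),\qquad\Xi\ge0,\qquad\la\Xi(p)\ra\lesssim\sqrt L,$$
where $C_2$ depends only on $d,\nu,D,\omega$. Take $H=C_2+1$ and average over each $B_i$. Markov's inequality shows that $\proba[\xi+\psi\in{\cal E}]\to1$.

By the Cameron-Martin formula and Cauchy-Schwarz, $\proba[\xi+\psi\in{\cal E}]^2\le\proba[{\cal E}]\,e^{\|\psi\|^2}$. Since $\|\psi\|_{L^2}^2\le CL/\lambda^2$, we get $\proba[{\cal E}]\ge\frac12\eps^{C/\lambda^2}$ for small $\eps$. Comparison with (\ref{up}) gives $N(d-2)/4\le C/\lambda^2$. \eop

\section{Appendix. Gaussian calculus}

We use three classical facts. In the first two, $X$ and $X'$ are functionals of $\xi$ all of whose Malliavin derivatives have finite moments of every order.

\medskip\noindent{\em Covariance identity} \cite[\S\S2.8--2.9]{NPbook}. For $0\le\rho\le1$, let $P_\rho X$ be the average of $X(\rho\xi+\sqrt{1-\rho^2}\,\xi')$ over an independent copy $\xi'$. This operator is a contraction of every $L^q$, and $\cD_\zeta P_\rho=\rho P_\rho\cD_\zeta$. With $\cS=\int_0^1P_\rho\,d\rho$,
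\begin{equation}\label{cov}
\la X;X'\ra_c=\la\Gamma(X,X')\ra,\qquad\Gamma(X,X')=\int(\cS\cD_\zeta X)\,\cD_\zeta X'\,d\zeta .
\end{equation}

\noindent{\em Poincar\'e inequality} \cite[Theorem 2.2]{Pis}. For $q\ge2$, $\|X-\la X\ra\|_q\le2\sqrt q\,\big\|(\int|\cD_\zeta X|^2d\zeta)^{1/2}\big\|_q$. Applying this with the noise outside $I\times\R^d$ frozen, and then Minkowski's inequality, we get
\begin{equation}\label{poincare}
\|\delta_IX\|_q^2\le4q\int_{I\times\R^d}\|\cD_\zeta X\|_q^2\,d\zeta .
\end{equation}

\noindent{\em Ehrhard's inequality} (\cite{Ehr}; see \cite[Chapter 4]{Bog} for infinite dimension). If $X$ is a measurable convex function of a Gaussian field and $\Phi$ is the standard normal distribution function, then $\theta\mapsto\Phi^{-1}(\proba[X\le\theta])$ is concave.

\begin{Lemma}[see \cite{PV}]\label{convex}
If $X$ is convex and $\proba[|X|\ge b]\le\frac14$, then $\proba[X\le-\theta b]\le e^{-\theta^2/8}$ for $\theta\ge1$.
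\end{Lemma}

\Proof The concave function $\psi(\theta)=\Phi^{-1}(\proba[X\le\theta b])$ satisfies $\psi(-1)\le-\frac12$ and $\psi(1)\ge\frac12$. Hence $\psi(-\theta)\le-\theta/2$ for $\theta\ge1$. \eop

Call a {\em bracket} of $X_1,\dots,X_n$ any expression obtained by combining these variables, each used once, through $n-1$ applications of $\Gamma$.

\begin{Lemma}[tree bound; compare \cite{NP,NN}]\label{tree}
For $n\ge2$, $\la X_1;\dots;X_n\ra_c$ is the sum of the expectations of $(n-1)!$ brackets. The expectation of any bracket is bounded in absolute value by
\begin{equation}\label{treebound}
\sum_{\mathbb T}\int\prod_{i=1}^n\Big\|\Big(\prod_{e\ni i}\cD_{\zeta_e}\Big)X_i\Big\|_{2(n-1)/k_i}\ \prod_{e\in\mathbb T}d\zeta_e ,
\end{equation}
where $\mathbb T$ ranges over the trees on $\{1,\dots,n\}$ and $k_i$ is the degree of $i$ in $\mathbb T$.
\end{Lemma}

\Proof Let $\mathsf e=\exp\sum_{j\ge2}\theta_jX_j$, seen as a formal power series in $\theta$. By (\ref{cov}) and the chain rule,
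$$\frac{\la X_1\mathsf e\ra}{\la\mathsf e\ra}-\la X_1\ra=\sum_{j\ge2}\theta_j\,\frac{\la\Gamma(X_1,X_j)\,\mathsf e\ra}{\la\mathsf e\ra}.$$
The coefficient of $\theta_2\cdots\theta_n$ gives $\la X_1;\dots;X_n\ra_c=\sum_{j\ge2}\la\Gamma(X_1,X_j);(X_i)_{i\ne1,j}\ra_c$. The first claim follows by induction.

In a bracket, move all derivatives onto the $X_i$, using Leibniz' rule and $\cD P_\rho=\rho P_\rho\cD$. Each $\Gamma$ then joins one variable of its first argument to one variable of its second, by an edge $e$ carrying the integration variable $\zeta_e$. These edges form a tree, and no tree occurs twice. What remains is a nested product of the derivatives of the $X_i$, with contractions $P_\rho$ and factors $\rho\le1$ in between. Since $\sum_ik_i=2(n-1)$, repeated use of H\"older's inequality gives (\ref{treebound}). \eop

\end{document}
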